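\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cC}{{\cal C}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\uw}{\underline{w}}
\newcommand{\rate}{n^{\frac{2k}{2k+1}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Err}{Err}
\def\bbr{{\mathbb R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\H{{\bf H}}
\def\Chi{{\bf 1}}
\def\d{\mathrm{d}}

\begin{document}
\title{Adaptive asymptotically efficient estimation\\
in heteroscedastic nonparametric regression\\ with an unknown likelihood}
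\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a regression function from a Sobolev ball when the law of the noise depends in an unknown way on the design point and on the function itself. The Pinsker constant known for this problem is determined by the noise variance. We construct a procedure which knows neither the smoothness nor the law of the observations, and we prove that in every smooth model it attains the constant in which the variance is replaced by the inverse Fisher information. This is the exact local minimax constant at every function, even when the model is known. The same procedure attains the variance constant uniformly over all independent noises with bounded variances. No higher moments and no periodicity are required.
\end{abstract}

\section{Introduction}\label{sec:I}

Suppose that one observes
\begin{equation}\label{I.1}
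y_j=S(x_j)+\ve_j\,,\qquad x_j=j/n\,,\quad 1\le j\le n\,,
\end{equation}
where the errors $\ve_j$ are independent and centered, with finite variances $\sigma_j^2$. Their laws are unknown and may depend on $j$, on $n$ and on the function $S$ which is to be estimated. The basic example is $\ve_j=g(x_j,S)\xi_j$, with standardized variables $\xi_j$ and with the variance
\begin{equation}\label{I.2}
g^2(x,S)=c_0+c_1x+c_2S^2(x)+c_3\int_0^1S^2(t)\,\d t\,,
\end{equation}
where $c_0>0$ and $c_1,c_2,c_3\ge0$.

For homoscedastic gaussian noise of variance $v$, the minimax quadratic risk over a Sobolev ball of order $k$ and squared radius $r$ is equivalent to $\gamma_k(r,v)\,n^{-2k/(2k+1)}$, where
\begin{equation}\label{I.3}
\gamma_k(r,v)=\big((2k+1)r\big)^{\frac1{2k+1}}\Big(\frac{k\,v}{\pi(k+1)}\Big)^{\frac{2k}{2k+1}}
\end{equation}
(Pinsker, 1980; Nussbaum, 1985). Golubev, Nussbaum, 1990, extended this to an unknown noise law, and Efromovich, Pinsker, 1996, to adaptive estimation with a variance depending on $x$. Our starting point is the paper of Galtchouk, Pergamenshchikov, 2008, in which the variance may depend on $S$. Their adaptive procedure attains $\gamma_k(r,\varsigma(S))$, with $\varsigma(S)=\int_0^1g^2(x,S)\d x$, uniformly over periodic $S$ and over noises whose fourth moments grow slowly with $n$. Their matching lower bound comes from gaussian noise near $S\equiv0$. This leaves room for a better procedure at other functions and for other laws.

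Two lines of work go below the variance constant. If the law of $y_j$ is a \emph{known} regular function of $S(x_j)$, the sharp constant is governed by the Fisher information, see Golubev, 1991, for lower bounds and Efromovich, 1996, for a scoring estimator built from the known likelihood. For an \emph{unknown} error law, estimators at a point were proposed by Linton, Xiao, 2007, and, without structural assumptions, by Young, Shah, Samworth, 2026. The latter work treats H\"older classes in any dimension and takes a consistent estimator of the conditional score of the errors as an input. Its risk involves the location Fisher information of the errors and is minimax up to a constant factor, at most $1.69$ for smoothness at most one. It brings no gain for gaussian errors.

Our aim is to attain the exact constant of the known model without knowing the model. Let $y_j$ have the law $P_{x_j,S(x_j)}$, where $(P_{x,\theta})$ is any smooth family of distributions with mean $\theta$ and Fisher information $I(x,\theta)$; a further dependence on a functional of $S$, as in \eqref{I.2}, is also allowed. We construct a single estimator which, for every such family and all $k$ and $r$, attains the Pinsker constant with
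$$
\varsigma_I(S)=\int_0^1\frac{\d x}{I(x,S(x))}\quad\mbox{in place of}\quad\varsigma(S)\,,
$$
and which is locally asymptotically minimax at every point of the ball. One always has $\varsigma_I\le\varsigma$. In the example \eqref{I.2} with Laplace noise, $\varsigma_I\le\varsigma/2$. There is a gain even with gaussian noise, since then
\begin{equation}\label{I.4}
\varsigma_I(S)=\int_0^1\frac{g^4(x,S)}{g^2(x,S)+2c_2^2S^2(x)}\,\d x\,.
\end{equation}
Nothing is lost in robustness: the estimator satisfies the upper bound of Galtchouk, Pergamenshchikov, 2008, with no fourth moments and for non periodic functions on the whole of $[0,1]$.

The difficulty is that $I$ describes how the law moves with $\theta$, while only one value of $\theta$ occurs at each $x$. Thus $I$ is not a functional of the error distribution, and it cannot be reached by estimating the score of the errors. We estimate neither a score nor an information. Instead we smooth many nonlinear transforms of the data and combine them, separately in each band of frequencies, by minimizing an estimate of the loss.

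Sections~\ref{sec:Ad} and~\ref{sec:Co} describe the procedure and the conditions, and Section~\ref{sec:Ma} states the results. The upper and lower bounds are derived in Sections~\ref{sec:Up} and~\ref{sec:Lo}. Section~\ref{sec:Cn} discusses their scope. The remaining proofs occupy Section~\ref{sec:Pr} and the Appendix.

\section{Adaptive procedure}\label{sec:Ad}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $\|\cdot\|$ for the norm of $\cL_2[0,1]$, and $\|f\|_n^2=n^{-1}\sum_jf^2(x_j)$. Transposes are marked by a prime and $[x]$ is the integer part of $x$. A function is identified with the vector of its values at the design points under consideration.

The procedure has one tuning parameter, an integer $L=L_n\ge2$ with
\begin{equation}\label{Ad.1}
L_n\to\infty\quad\mbox{and}\quad L_n=o(n^\nu)\quad\mbox{for every }\nu>0\,.
\end{equation}
We assume $n\ge3L$.

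\medskip\noindent{\bf Cells and blocks.}
Split $(0,1]$ at the points $[mn/L]/n$ into $L$ cells $T_1,\dots,T_L$, each closed on the right. Fix a cell and let $N\ge3$ be the number of its design points. Let $\Delta$ be the cyclic difference in $\bbr^N$, i.e. $(\Delta f)_j=f_j-f_{j-1}$ with $f_0=f_N$. For an integer $0\le l\le N/2$, the vectors $(\cos(2\pi lj/N))_j$ and $(\sin(2\pi lj/N))_j$ span an eigenspace of $\Delta'\Delta$ with the eigenvalue $(w_l/n)^2$, where
$$
w_l=2n\sin(\pi l/N)\,.
$$
We group the frequencies $l$ into blocks, namely $\{0\}$ and the nonempty sets
$$
\{l\le N/2\,:\,(1+1/L)^{i-1}\le l<(1+1/L)^i\}\,,\quad i\ge1\,.
$$
For a block $b$, let $\Pi_b$ be the orthogonal projection onto the sum of its eigenspaces, $d_b$ the rank of $\Pi_b$, and $\uw_b=\min_{l\in b}w_l$. The matrix $\Pi_b$ is circulant, so all its diagonal entries equal $d_b/N$. Every block is attached to its cell. A cell has at most $2+2L\ln n$ blocks, so there are at most $3L^2\ln n$ blocks altogether.

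\medskip\noindent{\bf Transforms.}
Put $\psi_1(y)=y$. Fix infinitely differentiable, compactly supported functions $(\psi_i)_{i\ge2}$ with $|\psi_i|\le1$ whose linear span is uniformly dense in the continuous functions vanishing at infinity. The rational translates and dilates of one bump function will do. In a given cell, let $Y\in\bbr^N$ be the vector of observations and $Z=(\psi_i(y_j))$ the $N\times L$ matrix of their first $L$ transforms.

\medskip\noindent{\bf Estimator.}
Let $\cal A$ be the set of pairs $(a,p)$, where $a\in\bbr^L$, $|a|\le L$, and $p$ is a polynomial of degree less than $L$. A choice $\alpha=(a_b,p_b)_b$ of one pair for each block gives an estimator and a penalty
$$
\wh S_\alpha=\sum_b\Pi_b(Za_b+p_b)\,,\qquad {\rm pen}(\alpha)=\frac1{nL}\sum_bd_b|a_b|^2\,,
$$
each term of $\wh S_\alpha$ being zero outside its cell. The cost function of the block $b$ is
\begin{equation}\label{Ad.2}
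J_b(a,p)=|\Pi_b(Za+p-Y)|^2+\frac{d_b}{N}\,(\Delta Za)'\Delta Y+\frac{d_b}{L}\,|a|^2\,,
\end{equation}
and our procedure is
\begin{equation}\label{Ad.3}
\wh S_*=\wh S_{\wh\alpha}\,,\qquad(\wh a_b,\wh p_b)\in\mathop{\rm argmin}_{(a,p)\in{\cal A}}J_b(a,p)\,.
\end{equation}
Since $J_b$ is a strictly convex quadratic function of $(a,\Pi_bp)$, the estimator $\wh S_*$ is uniquely defined.

\begin{remark}
The first two terms in \eqref{Ad.2} form a Mallows criterion in which the covariances are estimated by differences, as in Rice, 1984. Blocks of frequencies go back to Efromovich, Pinsker, 1984; for weakly geometric blocks see Cavalier, Tsybakov, 2001. The small penalty follows Galtchouk, Pergamenshchikov, 2009, and the polynomial boundary correction follows Eubank, Speckman, 1990. Growing families of transforms were used for adaptation in parametric regression by Newey, 1988. Linear combinations of nonlinear estimators were fitted by unbiased risk estimation, under gaussian noise, by Blu, Luisier, 2007.
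\end{remark}

\section{Conditions}\label{sec:Co}

For an integer $k\ge1$, let $H^k$ be the Sobolev space on $[0,1]$ with the norm $\|f\|^2_{(k)}=\sum_{i=0}^k\|f^{(i)}\|^2$, and let
$$
W^k_r=\{f\in H^k\,:\,\|f\|_{(k)}^2\le r\}\,,\quad r>0\,.
$$
No boundary conditions are imposed. This ball is compact in $\cC^{k-1}[0,1]$, and a uniformly convergent sequence in it converges in $\cC^{k-1}[0,1]$ and weakly in $H^k$. For $S_0\in W^k_r$ we put
$$
r(S_0)=r-\|S_0\|_{(k)}^2\,,\qquad B_\delta(S_0)=\{S\in W^k_r\,:\,\|S-S_0\|_\infty\le\delta\}\,.
$$

The oracle inequality and the robust upper bound need only bounded variances. For the other results we specify how the law of the data depends on $S$. Let $V\in\cC^1(\bbr)$ and
$$
U(S)=\int_0^1V(S(t))\,\d t\,,\qquad z_S(x)=(x,S(x),U(S))\,.
$$
Let $\cZ$ be a relatively open subset of $[0,1]\times\bbr^2$, with points $z=(x,\theta,u)$. A \emph{model} is a family $(P_z)_{z\in\cZ}$ of distributions on $\bbr$, and in this model $y_j$ has the law $P_{z_S(x_j)}$. We call $S$ \emph{admissible} if the curve $z_S$ lies in $\cZ$. For admissible $S_0$ we always take $\delta$ so small that all of $B_\delta(S_0)$ is admissible.

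\begin{itemize}
\item[$\H_1)$] {\em The law $P_z$ has mean $\theta$ and a finite variance $\sigma^2(z)$, continuous on $\cZ$.}
\item[$\H_2)$] {\em For each $x$, the laws $P_{x,\theta,u}$ have densities $f_z$ with respect to a $\sigma$-finite measure $\nu_x$, and the map $(\theta,u)\mapsto\sqrt{f_z}\in\cL_2(\nu_x)$ is continuously differentiable. The functions
$$
I(z)=4\int(\partial_\theta\sqrt{f_z})^2\,\d\nu_x\quad\mbox{and}\quad\int(\partial_u\sqrt{f_z})^2\,\d\nu_x
$$
are continuous on $\cZ$.}
\item[$\H_3)$] {\em For every infinitely differentiable $\psi$ with compact support, the function $m_\psi(z)=\int\psi\,\d P_z$ is $k$ times continuously differentiable on $\cZ$.}
\end{itemize}
For admissible $S$ we set
$$
\varsigma(S)=\int_0^1\sigma^2(z_S(x))\,\d x\,,\qquad\varsigma_I(S)=\int_0^1\frac{\d x}{I(z_S(x))}\,.
$$

\begin{remark}\label{Re.CR}
Conditions $\H_1)$--$\H_2)$ imply the Cram\'er--Rao inequality $I\sigma^2\ge1$, whence $I>0$ and $\varsigma_I\le\varsigma$. Indeed, for $z_h=(x,\theta+h,u)$,
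$$
h=\int(y-\theta)(\sqrt{f_{z_h}}+\sqrt{f_z})(\sqrt{f_{z_h}}-\sqrt{f_z})\,\d\nu_x\,,
$$
and it remains to apply the Cauchy--Schwarz inequality and let $h\to0$.
\end{remark}

As an example, let $P_z$ be the law of $\theta+\sigma(z)\xi$, where $\sigma>0$ is of class $\cC^k$. Let $\xi$ have mean zero, variance one and a density $q$ such that $\sqrt q$ is absolutely continuous and $\int(1+y^2)(\d\sqrt q/\d y)^2\d y<\infty$. Then $\H_2)$ is the usual regularity of a location-scale family, and
$$
I(z)=\sigma^{-2}\,\E\Big(\frac{\dot q}{q}(\xi)+\partial_\theta\sigma\,\Big(1+\xi\,\frac{\dot q}{q}(\xi)\Big)\Big)^2\,.
$$
Condition $\H_3)$ holds because $\psi(\theta+\sigma(z)y)$ vanishes, locally uniformly in $z$, for large $|y|$. In particular,
$$
I=\frac{1+2(\partial_\theta\sigma)^2}{\sigma^2}\ \mbox{ for gaussian }\xi\,,\qquad
I=\frac{2+(\partial_\theta\sigma)^2}{\sigma^2}\ \mbox{ for Laplace }\xi\,.
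$$
The choice $\sigma^2=c_0+c_1x+c_2\theta^2+c_3u$, $V(\theta)=\theta^2$ gives \eqref{I.2} and \eqref{I.4}. The conditions also allow the shape of the law to vary with $z$, and they allow discrete laws.

\section{Main results}\label{sec:Ma}

Write $\cR_n(\wh S,S)=\E\|\wh S-S\|_n^2$. If $\wh S$ is extended to $[0,1]$ as a constant on each $(x_{j-1},x_j]$, then the triangle inequality gives
\begin{equation}\label{Ma.0}
\big|\,\|\wh S-S\|-\|\wh S-S\|_n\big|\le\|\dot S\|/n\,.
\end{equation}
Therefore Theorems~\ref{Th.2}--\ref{Th.4} and~\ref{Th.6} and Corollary~\ref{Co.5} hold equally for the $\cL_2$-risk.

We begin with an oracle inequality. Its leading constant is one, and it involves only second moments.

\begin{theorem}\label{Th.1}
Let $S\in H^1$ in \eqref{I.1} and $K\ge\max(1,\|\dot S\|^2,\sigma_1^2,\dots,\sigma_n^2)$. Then
$$
\cR_n(\wh S_*,S)\le\E\min_\alpha\Big(\|\wh S_\alpha-S\|_n^2+{\rm pen}(\alpha)\Big)+\frac{250\,K^2L^5\ln n}{n}\,.
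$$
\end{theorem}

From now on $k\ge1$ and $r>0$ are arbitrary. Put $\varsigma_n=n^{-1}\sum_j\sigma_j^2$.

\begin{theorem}\label{Th.2}
For every $\sigma_*>0$,
\begin{equation}\label{Ma.1}
\limsup_{n\to\infty}\ \sup\Big(\rate\,\cR_n(\wh S_*,S)-\gamma_k(r,\varsigma_n)\Big)\le0\,,
\end{equation}
where the supremum is over $S\in W^k_r$ and over all independent centered errors with $\max_j\sigma_j^2\le\sigma_*$. Moreover, for such errors, if $S_n\in W^k_r$, $S_n\to S_0$ uniformly and $\varsigma_n\to v$ along a sequence of sample sizes, then along this sequence
\begin{equation}\label{Ma.2}
\limsup\,\rate\,\cR_n(\wh S_*,S_n)\le\gamma_k(r(S_0),v)\,.
\end{equation}
\end{theorem}

\begin{remark}
If $\varsigma_n$ converges to $\varsigma(S)$ uniformly in $S$ and $\inf_S\varsigma(S)>0$, then \eqref{Ma.1} gives the bound of Theorem~4.2 in Galtchouk, Pergamenshchikov, 2008, without its fourth moment and periodicity assumptions. A bound $\sigma_*$ on the variances is used in the proof of that theorem as well.
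\end{remark}

The next theorem is our principal result. Recall that $\wh S_*$ depends on none of $k$, $r$, $V$ and $(P_z)$.

\begin{theorem}\label{Th.3}
Let the model satisfy $\H_1)$--$\H_3)$. Then, for every admissible $S_0\in W^k_r$,
\begin{equation}\label{Ma.3}
\lim_{\delta\to0}\limsup_{n\to\infty}\,\rate\sup_{S\in B_\delta(S_0)}\cR_n(\wh S_*,S)\le\gamma_k\big(r(S_0),\varsigma_I(S_0)\big)\,.
\end{equation}
\end{theorem}

This constant cannot be lowered, even by an estimator which knows $k$, $r$, $S_0$ and the model. Lower bounds of this kind are due to Golubev, 1991, and Efromovich, 1996; we prove the version needed here.

\begin{theorem}\label{Th.4}
Let the model satisfy $\H_1)$--$\H_2)$. Then, for every admissible $S_0\in W^k_r$ and every small $\delta>0$,
$$
\liminf_{n\to\infty}\,\rate\inf_{\wh S_n}\sup_{S\in B_\delta(S_0)}\cR_n(\wh S_n,S)\ge\gamma_k\big(r(S_0),\varsigma_I(S_0)\big)\,.
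$$
\end{theorem}

\begin{cor}\label{Co.5}
Let $\H_1)$--$\H_3)$ hold and let all of $W^k_r$ be admissible. Let $\kappa$ be a positive functional on $W^k_r$, continuous for the uniform norm. Then both
$$
\rate\sup_{S\in W^k_r}\frac{\cR_n(\wh S_*,S)}{\kappa(S)}\quad\mbox{and}\quad
\rate\inf_{\wh S_n}\sup_{S\in W^k_r}\frac{\cR_n(\wh S_n,S)}{\kappa(S)}
$$
converge to $\sup_{S\in W^k_r}\gamma_k(r(S),\varsigma_I(S))/\kappa(S)$.
\end{cor}
\noindent Indeed, the upper bound follows from \eqref{Ma.3} and a finite covering of the compact set $W^k_r$. The lower bound follows from Theorem~\ref{Th.4} on letting $\delta\to0$.

The robust bound \eqref{Ma.2} is also exact at every function, and not only at $S_0\equiv0$.

\begin{theorem}\label{Th.6}
Let $G>0$, $\partial_\theta G$ and $\partial_uG$ be continuous on $\cZ$, let $S_0\in W^k_r$ be admissible, and let $\ve_j=\sqrt{G(z_S(x_j))}\,\xi_j$. There is $\xi_*<\infty$ such that, for every small $\delta>0$,
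$$
\liminf_{n\to\infty}\,\rate\inf_{\wh S_n}\sup_{S\in B_\delta(S_0)}\sup_\xi\,\cR_n(\wh S_n,S)\ge\gamma_k\Big(r(S_0),\int_0^1G(z_{S_0}(x))\d x\Big)\,,
$$
where $\xi$ runs over independent centered variables of unit variance with $|\xi_j|\le\xi_*$.
\end{theorem}

We next show that the gain in Theorem~\ref{Th.3} is out of reach of the earlier procedure. Let $n$ be odd. Let $\phi_1=1$, $\phi_{2l}(x)=\sqrt2\cos(2\pi lx)$, $\phi_{2l+1}(x)=\sqrt2\sin(2\pi lx)$, and let $(\cdot,\cdot)_n$ be the inner product associated with $\|\cdot\|_n$. The procedure of Galtchouk, Pergamenshchikov, 2008, has the form
\begin{equation}\label{Ma.4}
\wt S_n=\sum_{j=1}^n\wh\lambda_j\,(y,\phi_j)_n\,\phi_j\,,\qquad\wh\lambda\in\Lambda_n\,,
\end{equation}
where $\Lambda_n\subset[0,1]^n$ is a nonrandom set with $o(n^{1/(2k+1)})$ elements.

\begin{prop}\label{Pr.7}
Let $\H_1)$ hold and let the fourth moment of $P_z$ be locally bounded. For any estimator \eqref{Ma.4}, however $\wh\lambda$ is selected, any admissible $S_0\in W^k_r$ and any small $\delta>0$,
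$$
\liminf_{n\to\infty}\,\rate\sup_{S\in B_\delta(S_0)}\cR_n(\wt S_n,S)\ge\gamma_k\big(r(S_0),\varsigma(S_0)\big)\,.
$$
\end{prop}

\begin{remark}
Thus $\wh S_*$ is strictly better at each $S_0$ with $r(S_0)>0$ and $\varsigma_I(S_0)<\varsigma(S_0)$. For the gaussian model \eqref{I.2} with $c_2>0$, the second inequality holds for all $S_0\not\equiv0$. For Laplace noise and the normalization $\kappa(S)=\gamma_k(r,\varsigma(S))$ of the earlier paper, the limit in Corollary~\ref{Co.5} is $2^{-2k/(2k+1)}$ instead of $1$. All our lower bounds use periodic perturbations of $S_0$, so these comparisons also hold on the periodic ball.
\end{remark}

Finally, the order of smoothness in $\H_3)$ cannot be reduced to $k-1$, whatever the procedure.

\begin{prop}\label{Pr.8}
For every sequence of estimators $(\wh S_n)$ there is $\eta\in\cC^{k-1}[0,1]$ such that, in the model $P_z=\cN(\theta,e^{2(\theta-\eta(x))})$, the bound \eqref{Ma.3} fails for $\wh S_n$ at $S_0\equiv0$. This model satisfies $\H_1)$, $\H_2)$, and $\H_3)$ with $k-1$ in place of $k$.
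\end{prop}

\section{Upper bound}\label{sec:Up}

In view of Theorem~\ref{Th.1}, it suffices to exhibit one good nonrandom $\alpha$. We shall take the low frequencies from the raw data, and the frequencies of order $n^{1/(2k+1)}$ from a transform $g_m(y_j)$ of smaller variance. The transform is biased, but only the high frequencies of its bias matter. The outrigger of Young, Shah, Samworth, 2026, rests on a related principle: it removes the bias of a score by comparison with a wider window.

For a collection $f=(f_m)_{1\le m\le L}$ of functions from $H^k$, put
$$
\beta_n^2(f)=\sum_{m=1}^L\ \min_{\deg p<L}\int_{T_m}\big((f_m-p)^{(k)}\big)^2\d x\,.
$$
A single function is regarded as a constant collection. Let
$$
\mu_k=\int_0^1(1-s^k)^2\d s=\frac{2k^2}{(k+1)(2k+1)}\,.
$$
Elementary minimization shows that, for all $r_0,v\ge0$,
\begin{equation}\label{Up.1}
\inf_{t>0}\big(r_0\,t^{-2k}+\mu_kv\,t/\pi\big)=\gamma_k(r_0,v)\,.
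\end{equation}

\begin{theorem}\label{Th.U}
Fix $K\ge1$, $t>0$ and $0<\rho<1$. Let $\|S\|_{(k)}^2\le K$ and $\max_j\sigma_j^2\le K$. For each cell let $g_m=\sum_{i\le L}a^{(m)}_i\psi_i$ be nonrandom, with $\sum_i|a_i^{(m)}|\le K$, and let $D_m\in H^k$ satisfy
$$
\E\,g_m(y_j)=S(x_j)+D_m(x_j)\quad\mbox{for }x_j\in T_m\,.
$$
Put $v_n=n^{-1}\sum_m\sum_{x_j\in T_m}\Var g_m(y_j)$. Then
$$
\rate\,\cR_n(\wh S_*,S)\le t^{-2k}\big(\beta_n(S)+\rho^{-k}\beta_n(D)\big)^2+\frac t\pi\,(\mu_kv_n+\rho K)+o(1)\,,
$$
where $o(1)$ depends only on $k,K,t,\rho$ and $(L_n)$.
\end{theorem}
\noindent This is proved in Section~\ref{sub:U}. To apply it, let $S_n\in W^k_r$ converge uniformly to $S_0$, possibly along a subsequence. We have
$$
\beta_n(S_n)\le\|S_n-S_0\|_{(k)}+\min_{\deg p<L}\|(S_0-p)^{(k)}\|\,.
$$
The last term tends to zero. By weak convergence, $\|S_n-S_0\|^2_{(k)}=\|S_n\|_{(k)}^2-\|S_0\|_{(k)}^2+o(1)$. Consequently,
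\begin{equation}\label{Up.2}
\limsup\beta_n^2(S_n)\le r(S_0)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th.2}]
Apply Theorem~\ref{Th.U} with $g_m=\psi_1$, $D=0$ and $v_n=\varsigma_n$. Using \eqref{Up.2}, letting $\rho\to0$ and then using \eqref{Up.1}, we get \eqref{Ma.2}. Any sequence violating \eqref{Ma.1} would have a subsequence along which $S_n$ and $\varsigma_n$ converge, and this would contradict \eqref{Ma.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.3}]
It is enough to bound the risk along an arbitrary sequence $S_n\to S_0$ as above. Then $z_{S_n}\to z_{S_0}$ uniformly, and by $\H_1)$ the variances are bounded. Fix $\delta>0$.

\emph{Step 1: the transforms.} Let $z$ be a point of the curve $z_{S_0}$. On the set $\{f_z=0\}$, a difference quotient of $\sqrt{f}$ in $\theta$ is nonnegative for positive increments and nonpositive for negative ones. Hence $\partial_\theta\sqrt{f_z}=0$ almost everywhere on this set, and the score $\ell=2\,\partial_\theta\sqrt{f_z}/\sqrt{f_z}$ satisfies
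$$
\int\ell^2\,\d P_z=I(z)\,,\qquad\partial_\theta m_\psi(z)=\int\psi\,\ell\,\d P_z\quad\mbox{for bounded }\psi\,.
$$
The span of $(\psi_i)_{i\ge2}$ is dense in $\cL_2(P_z)$. Taking an element $g$ of this span close to $\ell/I(z)$, we obtain
\begin{equation}\label{Up.3}
|\partial_\theta m_g-1|<\delta\quad\mbox{and}\quad m_{g^2}<1/I+\delta
\end{equation}
at the point $z$. By $\H_2)$ and $\H_3)$, these inequalities persist in an open neighbourhood of $z$. Cover the curve by finitely many such neighbourhoods, and let $\cal G$ be the corresponding finite set of functions $g$. It does not depend on $n$.

The cells have length at most $2/L\to0$. By Lebesgue's covering lemma, for large $n$ each set $z_{S_n}(T_m)$ lies in one of the chosen neighbourhoods. Let $g_m\in{\cal G}$ be the function attached to it. For large $n$, the assumptions of Theorem~\ref{Th.U} hold with a constant $K=K_\delta$ and with
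$$
D_m(x)=m_{g_m}(z_{S_n}(x))-S_n(x)\,.
$$
The second inequality in \eqref{Up.3} gives
\begin{equation}\label{Up.4}
\limsup v_n\le\varsigma_I(S_0)+\delta\,.
\end{equation}

\emph{Step 2: the bias.} For $g\in{\cal G}$, condition $\H_3)$ and the chain rule show that $m_g\circ z_{S_n}\in H^k$ and that, almost everywhere,
$$
(m_g\circ z_{S_n})^{(k)}=(\partial_\theta m_g\circ z_{S_n})\,S_n^{(k)}+Q_{g,n}\,.
$$
Here $Q_{g,n}$ is a fixed polynomial in the partial derivatives of $m_g$ of order at most $k$, evaluated on $z_{S_n}$, and in the derivatives of $S_n$ of order at most $k-1$. Since $S_n\to S_0$ in $\cC^{k-1}[0,1]$, the functions $Q_{g,n}$ converge uniformly to a continuous function. By the Weierstrass theorem there is a polynomial $p_g$, independent of $n$, with $\|Q_{g,n}-p_g^{(k)}\|_\infty\le\delta$ for large $n$. Eventually $\deg p_g<L$ for all $g\in{\cal G}$. By \eqref{Up.3},
$$
|(D_m-p_{g_m})^{(k)}|\le\delta\,|S_n^{(k)}|+\delta\quad\mbox{on }T_m\,,
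$$
and therefore
\begin{equation}\label{Up.5}
\limsup\beta_n(D)\le\delta(\sqrt r+1)\,.
\end{equation}

\emph{Step 3: passage to the limit.} The term $\rho K$ in Theorem~\ref{Th.U} comes from the raw data only, and it may be replaced by $\rho\,\varsigma_n$; this is inequality \eqref{Pr.5} below. As $\varsigma_n\to\varsigma(S_0)$, relations \eqref{Up.2}, \eqref{Up.4} and \eqref{Up.5} bound the upper limit of $\rate\cR_n(\wh S_*,S_n)$ by
$$
t^{-2k}\Big(\sqrt{r(S_0)}+\rho^{-k}\delta(\sqrt r+1)\Big)^2+\frac t\pi\Big(\mu_k(\varsigma_I(S_0)+\delta)+\rho\,\varsigma(S_0)\Big)\,.
$$
The estimator does not depend on $\delta$, $\rho$ or $t$. Let $\delta\to0$, then $\rho\to0$, and apply \eqref{Up.1}.
\end{proof}

\section{Lower bound}\label{sec:Lo}

The argument follows the Bayesian method of Pinsker, 1980, in the localized form used by Golubev, Nussbaum, 1990, and by Galtchouk, Pergamenshchikov, 2008. By \eqref{Ma.0} we may work with the $\cL_2$-loss. We assume $r(S_0)>0$, since otherwise there is nothing to prove.

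\subsection{Lower bound for a scalar parameter}

We use the van Trees inequality (see Gill, Levit, 1995) in the following form.

\begin{lemma}\label{Le.vT}
Consider a dominated family indexed by $\vartheta$ in a compact interval. Suppose that its root density is continuously differentiable in $\cL_2$ and that its Fisher information is at most $\cI$. Let the prior density $\varphi$ be supported in this interval, with $\sqrt\varphi\in\cC^1(\bbr)$ and Fisher information $\cI_\varphi$. Then every estimator satisfies $\E(\wh\vartheta-\vartheta)^2\ge1/(\cI+\cI_\varphi)$.
\end{lemma}
\begin{proof}
We may suppose that $\wh\vartheta$ takes values in the interval. Then $m(\vartheta)=\E_\vartheta\wh\vartheta$ is continuously differentiable, and $\dot m=\E_\vartheta\wh\vartheta\ell$, where the score $\ell$ is centered. Integration by parts gives
$$
\E(\wh\vartheta-\vartheta)(\ell+\dot\varphi/\varphi)=\int\dot m\,\varphi+\int(m-\vartheta)\,\dot\varphi=1\,.
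$$
Since $\E(\ell+\dot\varphi/\varphi)^2\le\cI+\cI_\varphi$, the Cauchy--Schwarz inequality applies.
\end{proof}

\subsection{Parametric family of perturbations}\label{sub:Fa}

Let $H_0^k$ consist of the functions in $H^k$ whose derivatives of orders $0,\dots,k-1$ vanish at $0$ and $1$. It is compactly embedded in $\cL_2[0,1]$. Hence the form $\|f^{(k)}\|^2$ has $\cL_2$-orthonormal eigenfunctions $e_i\in H_0^k$, with orthogonal $k$th derivatives; we order them by increasing eigenvalue. The span of $\phi_1,\dots,\phi_{i+k}$ contains an $i$-dimensional subspace of $H^k_0$, obtained by imposing $k$ conditions at $0$. The min-max principle, and then H\"older's inequality for the Fourier coefficients, give
\begin{equation}\label{Lo.1}
\|e_i^{(k)}\|\le(\pi(i+k))^k\,,\qquad\|\dot e_i\|\le\pi(i+k)\,.
\end{equation}

Fix $0<\rho<1/2$, an integer $M\ge1$ and numbers $v_1,\dots,v_M>0$ with average $\ov v$. Put
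\begin{equation}\label{Lo.2}
\omega=t\,n^{\frac1{2k+1}}\,,\qquad t^{2k+1}=\frac{\pi(k+1)(2k+1)\,r(S_0)}{k\,\ov v}\,.
\end{equation}
Let $e_{m,i}(x)=\sqrt M\,e_i(Mx-m+1)$ on $[(m-1)/M,m/M]$ and $e_{m,i}=0$ elsewhere. Let $s_i=\pi M(i+k)/\omega$. In what follows $1\le m\le M$, and $i$ runs over the indices with $\rho\le s_i<1$. By \eqref{Lo.1}, $\|e_{m,i}^{(k)}\|\le(\omega s_i)^k$ and
\begin{equation}\label{Lo.3}
\sum_{j=1}^ne_{m,i}^2(x_j)\le n\|e_{m,i}\|^2+2\|e_{m,i}\|\,\|\dot e_{m,i}\|\le n+2\omega\,.
\end{equation}

Let $\zeta_{m,i}$ be i.i.d. centered variables of unit variance. We require their density to be supported in some $[-\zeta_*,\zeta_*]$, to have a $\cC^1$ square root and to have Fisher information at most $1+\rho$. A smoothly truncated and rescaled gaussian density has these properties. Define
$$
h_n=\sum_{m,i}\vartheta_{m,i}\,e_{m,i}\,,\qquad\vartheta_{m,i}=\tau_{m,i}\zeta_{m,i}\,,\qquad\tau_{m,i}^2=\frac{v_m}{n}\,(s_i^{-k}-1)\,.
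$$
The points $s_i$ have spacing $\pi M/\omega$. Convergence of Riemann sums and \eqref{Lo.2} yield
\begin{align}
\sum_{m,i}\tau_{m,i}^2(\omega s_i)^{2k}&\to\frac{\ov v\,t^{2k+1}}{\pi}\int_\rho^1(s^k-s^{2k})\,\d s<r(S_0)\,,\label{Lo.4}\\
\rate\sum_{m,i}\frac{v_m}n(1-s_i^k)&\to\frac{\ov v\,t}{\pi}\int_\rho^1(1-s^k)\,\d s\ge(1-2\rho)\,\gamma_k(r(S_0),\ov v)\,.\label{Lo.5}
\end{align}

\begin{prop}\label{Pr.L1}
As $n\to\infty$, $h_n\to0$ in $\cC^{k-1}[0,1]$ uniformly over its realizations, and $\P(S_0+h_n\in W^k_r)\to1$.
\end{prop}
\begin{proof}
For all realizations, $\|h_n\|^2=O(\omega/n)$ and, by \eqref{Lo.4}, $\|h_n^{(k)}\|=O(1)$. The compact embedding of $H_0^k$ in $\cC^{k-1}[0,1]$ gives the first claim. Further, $\max\tau_{m,i}^2\|e_{m,i}^{(k)}\|^2=O(1/\omega)$. By orthogonality and Bessel's inequality, both $\|h_n^{(k)}\|^2$ and the centered variable $\int S_0^{(k)}h_n^{(k)}$ have variance $O(1/\omega)$. So $\|S_0+h_n\|^2_{(k)}-\|S_0\|_{(k)}^2-\E\|h_n^{(k)}\|^2\to0$ in probability, and \eqref{Lo.4} gives the second claim.
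\end{proof}

\subsection{Bayes risk}

Given an estimator $\wh S_n$, let $\wh\vartheta_{m,i}$ be the point of $[-\zeta_*\tau_{m,i},\zeta_*\tau_{m,i}]$ nearest to $\int(\wh S_n-S_0)e_{m,i}$, and put
$$
X_n=\Chi_{\{S_0+h_n\in W^k_r\}}\ \rate\sum_{m,i}(\wh\vartheta_{m,i}-\vartheta_{m,i})^2\,.
$$
The factor after the indicator is bounded by a constant independent of $n$. By Bessel's inequality it is also at most $\rate\|\wh S_n-S_0-h_n\|^2$.

\begin{prop}\label{Pr.L2}
Suppose that, in each coordinate $\vartheta_{m,i}$ and for all values of the others, the law of the sample satisfies the assumptions of Lemma~\ref{Le.vT} with $\cI=(1+\rho)n/v_m$. Then
$$
\E X_n\ge\frac{1-2\rho}{1+\rho}\,\gamma_k(r(S_0),\ov v)-o(1)\,,
$$
where $o(1)$ depends neither on the estimator nor on the law of the sample.
\end{prop}
\begin{proof}
Conditioning on the other coordinates, we get from Lemma~\ref{Le.vT}
$$
\E(\wh\vartheta_{m,i}-\vartheta_{m,i})^2\ge\frac1{(1+\rho)(n/v_m+\tau_{m,i}^{-2})}=\frac{v_m(1-s_i^k)}{(1+\rho)\,n}\,.
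$$
Sum and use \eqref{Lo.5}. By Proposition~\ref{Pr.L1}, the indicator costs only $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.4}]
Take $v_m=1/I(z_{S_0}(m/M))$ and $S=S_0+h_n$. For large $n$ we have $\|h_n\|_\infty\le\delta$, and the curve $z_S$ stays in a fixed compact subset of $\cZ$. By $\H_2)$ the root density of the sample is continuously differentiable in $\vartheta_{m,i}$, and the informations of the observations add up. Moreover, $|\partial U(S)/\partial\vartheta_{m,i}|\le C\int|e_{m,i}|\le C/\sqrt M$. By Minkowski's inequality, the information $\cI_{m,i}$ for $\vartheta_{m,i}$ satisfies
$$
\sqrt{\cI_{m,i}}\le\Big(\sum_{j=1}^nI(z_S(x_j))\,e_{m,i}^2(x_j)\Big)^{1/2}+C\sqrt{n/M}\,,
$$
with $C$ independent of $M$. By \eqref{Lo.3} and the continuity and positivity of $I$, for every sufficiently large $M$ we have $\cI_{m,i}\le(1+\rho)n/v_m$ for all large $n$. The normalized maximal risk over $B_\delta(S_0)$ is at least $\E X_n$. Apply Proposition~\ref{Pr.L2}, let $M\to\infty$, so that $\ov v\to\varsigma_I(S_0)$, and then let $\rho\to0$.
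\end{proof}

\section{Conclusions}\label{sec:Cn}

The estimator \eqref{Ad.3} solves two local minimax problems at once. When the noise law is chosen by an adversary, the exact constant is $\gamma_k(r(S_0),\varsigma(S_0))$. When the data come from a fixed smooth model, it is $\gamma_k(r(S_0),\varsigma_I(S_0))$, and ignorance of the model costs nothing to first order.

The first statement is uniform over the noise laws. The second holds for each model separately, and we claim no rate of convergence to the constant. It also asks for more smoothness in $x$ than the conditions of Galtchouk, Pergamenshchikov, 2008, and Proposition~\ref{Pr.8} shows that this smoothness cannot be dropped. If $\H_3)$ fails, Theorem~\ref{Th.2} still applies. We have not optimized the remainder in Theorem~\ref{Th.1}, nor studied the choice of $L$ in small samples.

\section{Proofs}\label{sec:Pr}

\subsection{Proof of Theorem~\ref{Th.1}}

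Fix a block and omit its index. In its cell write $Y=S+\ve$ and $Z=\ov Z+\Xi$, where $\ov Z=\E Z$. The pairs (row $j$ of $\Xi$, $\ve_j$) are independent for different $j$, and all their entries are centered with variance at most $K$. Put $Q=\Delta'\Delta/2$ and
$$
\Err(a,p)=|\Pi(Za+p-S)|^2+\frac dL|a|^2\,.
$$
Up to a term which does not depend on $(a,p)$,
$$
J(a,p)=\Err(a,p)-2\ve'\Pi(Za+p)+\frac{2d}N\,a'Z'QY\,.
$$
Take any $(a,p)\in{\cal A}$ and set $\ov a=\wh a-a$, $\ov p=\wh p-p$ and $F=\Pi(Z\ov a+\ov p)$. Since $(\wh a,\wh p)$ minimizes a quadratic function on a convex set, $J(a,p)\ge J(\wh a,\wh p)+|F|^2+d|\ov a|^2/L$. Thus
\begin{equation}\label{Pr.1}
\Err(\wh a,\wh p)-\Err(a,p)\le2\ve'F-\frac{2d}N\,\ov a'Z'QY-|F|^2-\frac dL|\ov a|^2\,.
\end{equation}

Let $R$ be the orthogonal projection onto the space of all vectors $\Pi(\ov Za+p)$ with $a\in\bbr^L$ and $\deg p<L$. It is nonrandom, its rank is at most $2L$, and $R\Pi=R$. The vector $F-\Pi\Xi\ov a$ lies in its range, so $F=RF-R\,\Xi\ov a+\Pi\Xi\ov a$. As $|\ov a|\le2L$,
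$$
2\ve'F\le|F|^2+|R\ve|^2+4L\,|R\,\Xi|\,|R\ve|+2\,\ov a'\Xi'\Pi\ve\,.
$$
Put $\chi=\Xi'\Pi\ve-(d/N)Z'QY$. Inserting the last bound in \eqref{Pr.1} and using $2\ov a'\chi\le d|\ov a|^2/L+L|\chi|^2/d$, we find
\begin{equation}\label{Pr.2}
\Err(\wh a,\wh p)-\min_{\cal A}\Err\le|R\ve|^2+4L\,|R\,\Xi|\,|R\ve|+\frac Ld|\chi|^2\,.
\end{equation}
We have $\E|R\ve|^2\le2LK$ and $\E|R\,\Xi|^2\le2L^2K$. So the first two terms on the right have total expectation at most $2LK+8L^{5/2}K$.

It remains to bound $\chi$. Let $A=\Pi-(d/N)Q$, and let $\Xi_i$, $\ov Z_i$ be the columns of $\Xi$, $\ov Z$. Then
\begin{equation}\label{Pr.3}
\chi_i=\Xi_i'A\ve-\frac dN\big(\ov Z_i'Q\ve+\Xi_i'QS+\ov Z_i'QS\big)\,.
\end{equation}
The diagonal entries of $Q$ equal one, so the symmetric matrix $A$ has \emph{zero diagonal}. This is why no fourth moments are needed. Since ${\rm tr}\,\Pi Q\ge0$ and $|Q|^2=3N/2$, we have $|A|^2\le3d$. The variables $\Xi_{ji}\ve_l+\Xi_{li}\ve_j$, $j<l$, are orthogonal, with second moments at most $4K^2$. Hence
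$$
\E(\Xi_i'A\ve)^2\le2K^2|A|^2\le6dK^2\,.
$$
Next, $|\Delta S|\le\sum_j|(\Delta S)_j|\le2\int_0^1|\dot S|\le2\sqrt K$. Also $|\Delta\ov Z_i|\le2\sqrt{NK}$, because $\ov Z_1=S$ and the other columns have entries in $[-1,1]$. Since $|Qf|\le|\Delta f|$ for every $f$, each of the three terms in the bracket in \eqref{Pr.3} has second moment at most $4NK^2$. As $d\le N$,
$$
\E\chi_i^2\le4\,(6dK^2+12dK^2)=72\,dK^2\,.
$$
The expectation of the right-hand side of \eqref{Pr.2} is therefore at most $82L^3K^2$. Finally, $\sum_b\Err_b(a_b,p_b)=n\|\wh S_\alpha-S\|_n^2+n\,{\rm pen}(\alpha)$, and there are at most $3L^2\ln n$ blocks. Summing \eqref{Pr.2} over the blocks completes the proof. \qed

\subsection{Proof of Theorem~\ref{Th.U}}\label{sub:U}

Let $n$ be so large that $L>\max(k,K)$. Put $\omega=t\,n^{1/(2k+1)}$ and $\lambda_b=(1-(\uw_b/\omega)^k)_+$. In the cell $T_m$, let $p_S$ and $p_D$ be the polynomials which Lemma~\ref{Le.A1} assigns to $S$ and $D_m$. For the blocks of this cell define $\alpha$ by
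$$
(a_b,p_b)=\begin{cases}\big((1,0,\dots,0)',\ 0\big)&\mbox{if }\uw_b<\rho\omega\,,\\[1mm]
\big(\lambda_ba^{(m)},\ (1-\lambda_b)p_S-\lambda_bp_D\big)&\mbox{if }\uw_b\ge\rho\omega\,.\end{cases}
$$

Blocks of the first kind have no bias. In a block of the second kind the bias is $\lambda_b\Pi_b(D_m-p_D)-(1-\lambda_b)\Pi_b(S-p_S)$. Its norm is at most
$$
(\uw_b/\omega)^k\Big(|\Pi_b(S-p_S)|+\rho^{-k}|\Pi_b(D_m-p_D)|\Big)\,.
$$
Minkowski's inequality and Lemma~\ref{Le.A1} give
$$
\|\E\wh S_\alpha-S\|_n^2\le\omega^{-2k}\big(\beta_n(S)+\rho^{-k}\beta_n(D)\big)^2\,.
$$

If a vector $\xi\in\bbr^N$ has independent centered entries, then $\E|\Pi_b\xi|^2=(d_b/N)\sum_j\Var\xi_j$. Note that $\Var g_m(y_j)\le K^3$. Apply Lemma~\ref{Le.A2} with $F=\Chi_{[0,\rho)}$ to the blocks of the first kind, and with $F(s)=(1-s^k)_+^2$ to the others. This gives
$$
\E\|\wh S_\alpha-\E\wh S_\alpha\|_n^2\le\frac{2LK^3}n+(1+o(1))\,\frac{\omega}{\pi n}\,(\rho\,\varsigma_n+\mu_kv_n)\,.
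$$
The same lemma with $F=\Chi_{[0,1)}$ gives ${\rm pen}(\alpha)=O\big(K^2(L+\omega)/(nL)\big)=o(\omega/n)$. By \eqref{Ad.1}, the remainder in Theorem~\ref{Th.1} is also $o(\omega/n)$. That theorem now yields
\begin{equation}\label{Pr.5}
\rate\cR_n(\wh S_*,S)\le t^{-2k}\big(\beta_n(S)+\rho^{-k}\beta_n(D)\big)^2+\frac t\pi(\mu_kv_n+\rho\,\varsigma_n)+o(1)\,,
\end{equation}
and $\varsigma_n\le K$. \qed

\subsection{Proof of Theorem~\ref{Th.6}}

As in Golubev, Nussbaum, 1990, we let the noise law move with $S$. We construct a model with variance $G$ whose score is linear along the curve $z_{S_0}$. For each $x$ put
$$
\sigma_0=\sqrt{G(z_{S_0}(x))}\,,\qquad c=\partial_\theta G(z_{S_0}(x))/\sigma_0\,,
$$
and let $a_-<0<a_+$ be the roots of $a^2-ca-2=0$. For $z=(x,\theta,u)$, let $P_z$ be the unique signed measure on the three points $S_0(x)+\sigma_0\{a_-,0,a_+\}$ with mass one, mean $\theta$ and variance $G(z)$. Its weights solve a Vandermonde system, so they and their derivatives in $\theta$ and $u$ are continuous in $z$. At $z=z_{S_0}(x)$ the weights are $1/2$ at the middle point and $1/(|a_\pm|(a_+-a_-))$ at the other two. Hence they are positive in a neighbourhood of the curve. Shrinking $\cZ$ to a small such neighbourhood, we obtain a model which satisfies $\H_1)$--$\H_2)$ and whose standardized errors are bounded by some $\xi_*$.

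At $z=z_{S_0}(x)$, the variable $\xi=(y-S_0(x))/\sigma_0$ is standardized and satisfies $\xi^3=c\,\xi^2+2\xi$. Thus $\E\xi^3=c$. Differentiating the three moment equations in $\theta$, we get for the score
$$
\E\ell=0\,,\qquad\E\ell\xi=1/\sigma_0\,,\qquad\E\ell\xi^2=c/\sigma_0\,.
$$
These equations determine a function on three points, and $\xi/\sigma_0$ solves them. So $\ell=\xi/\sigma_0$, and $I=1/G$ on the curve. It remains to apply Theorem~\ref{Th.4}. \qed

\subsection{Proof of Proposition~\ref{Pr.7}}

We may assume that $r(S_0)$ and $v=\varsigma(S_0)$ are positive. Fix $0<\rho<1/2$ and define $\omega$ by \eqref{Lo.2} with $\ov v=v$. Put $s_j=\pi j/\omega$ and $\tau_j^2=v(s_j^{-k}-1)/n$. All sums over $j$ below are restricted to $\rho\le s_j<1$, and \eqref{Lo.4}--\eqref{Lo.5} hold for them. Let
$$
S_n=S_0+\sum_j\pm\tau_j\phi_j\,,
$$
where the $j$th sign is that of $(S_0,\phi_j)_n$. The functions $\phi_j$, $j\le n$, are orthonormal for $(\cdot,\cdot)_n$, so $\theta_j=(S_n,\phi_j)_n$ satisfies $|\theta_j|\ge\tau_j$. We have $\|S_n-S_0\|\to0$ and, by \eqref{Lo.4}, $\limsup\|(S_n-S_0)^{(k)}\|^2<r(S_0)$. Thus $S_n\to S_0$ in $\cC^{k-1}[0,1]$ and weakly in $H^k$, and $S_n\in B_\delta(S_0)$ for large $n$.

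Let $S=S_n$ and $\xi_j=(\ve,\phi_j)_n$. The loss of $\wt S_n$ is at least $\min_{\lambda\in\Lambda_n}X(\lambda)$, where
$$
X(\lambda)=\sum_j\big(\lambda_j\xi_j-(1-\lambda_j)\theta_j\big)^2\,.
$$
Now $n\E\xi_j^2=n^{-1}\sum_l\sigma_l^2\big(1\pm\cos(4\pi[j/2]x_l)\big)$. The sum of these cosines over any interval of indices $l$ is $O(n/\omega)$. Approximating the continuous function $\sigma^2\circ z_{S_0}$ by step functions, we get $n\E\xi_j^2\to v$ uniformly in $j$. Minimization over each $\lambda_j$ gives, uniformly in $\lambda$,
$$
\E X(\lambda)\ge(1-o(1))\,\frac vn\sum_j(1-s_j^k)\,,
$$
and the right-hand side is of order $\omega/n$.

The fourth moments are bounded, so the part of $X(\lambda)$ which is quadratic in $\ve$ has variance at most $C\omega/n^2$. The linear part has variance at most $C\,\E X(\lambda)/n$. Consequently $\Var X(\lambda)\le C(\E X(\lambda))^2/\omega$. Since $\Lambda_n$ has $o(\omega)$ elements, Chebyshev's inequality shows that, with probability tending to one, $X(\lambda)\ge(1-\rho)\E X(\lambda)$ for all $\lambda\in\Lambda_n$. Apply \eqref{Lo.5} and let $\rho\to0$. \qed

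\subsection{Proof of Proposition~\ref{Pr.8}}

The stated conditions hold as in the example of Section~\ref{sec:Co}. Here $\partial_\theta\sigma=\sigma$, so $I=2+\sigma^{-2}$ and $\varsigma_I(0)<1/2$ for every $\eta$.

Use the prior of Section~\ref{sub:Fa} with $S_0\equiv0$, $M=1$, $v_1=1$ and $\rho=1/10$. By Proposition~\ref{Pr.L1} there are $n_1<n_2<\dots$ such that $\|h_{n_i}\|_{\cC^{k-1}}\le2^{-i}\rho/4$ for all realizations. Draw the functions $h_{n_i}$ independently and put $\eta=\sum_ih_{n_i}\in\cC^{k-1}[0,1]$. At the sample size $n_i$, let the true function be $S=h_{n_i}$. The variances are then
$$
\sigma_j^2=\exp\Big(-2\sum_{l\ne i}h_{n_l}(x_j)\Big)\ge e^{-\rho/2}\,,
$$
and they do not depend on $h_{n_i}$. Given $(h_{n_l})_{l\ne i}$, we thus have a gaussian location model. By \eqref{Lo.3}, its information for each coordinate is at most $e^{\rho/2}(n_i+2\omega)\le(1+\rho)n_i$ for large $i$. Proposition~\ref{Pr.L2} gives $\liminf_i\E X_{n_i}\ge(8/11)\gamma_k(r,1)$.

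Let $\ov X_i$ be the conditional expectation of $X_{n_i}$ given all the functions $h_{n_l}$. These variables are uniformly bounded, so Fatou's lemma gives $\E\limsup_i\ov X_i\ge(8/11)\gamma_k(r,1)$. Since $8/11>2^{-2/3}\ge2^{-2k/(2k+1)}$, some realization satisfies
$$
\limsup_i\ov X_i\ge\frac8{11}\,\gamma_k(r,1)>\gamma_k(r,1/2)>\gamma_k(r,\varsigma_I(0))\,.
$$
Fix the corresponding $\eta$. For each $\delta>0$ and large $i$, the normalized maximal $\cL_2$-risk of $\wh S_{n_i}$ over $B_\delta(0)$ in this model is at least $\ov X_i$. In view of \eqref{Ma.0}, the bound \eqref{Ma.3} fails. \qed

\appendix
\section{Appendix}

In both lemmas the sums run over the blocks of one cell $T$, which has $N$ design points.

\begin{lemma}\label{Le.A1}
Let $f\in H^k$ and $L>k$. There is a polynomial $p$ of degree less than $L$ such that
$$
\frac1n\sum_b\uw_b^{2k}\,|\Pi_b(f-p)|^2\le\min_{\deg q<L}\int_T\big((f-q)^{(k)}\big)^2\d x\,.
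$$
\end{lemma}
\begin{proof}
Let $q$ attain the minimum. Consider the linear map which sends a function to the increments over $T$ of its derivatives of orders $0,\dots,k-1$. On the span of $x,\dots,x^k$ this map is triangular and invertible. So there is $q_1$ in this span such that $h=f-q-q_1$ extends from $T$ to a function of period $N/n$ which is locally in $H^k$. Then $h^{(k)}$ has mean zero on $T$ and differs from $(f-q)^{(k)}$ by a constant, so its $\cL_2(T)$-norm is no larger. By periodicity,
$$
(\Delta^kh)_j=\int_{[0,1/n]^k}h^{(k)}(x_j-t_1-\dots-t_k)\,\d t_1\cdots\d t_k\,.
$$
Apply the Cauchy--Schwarz inequality, sum over $j$ and integrate first in $t_1$. This gives $|\Delta^kh|^2\le n^{1-2k}\int_T(h^{(k)})^2$. On the other hand $\Delta$ is normal, so
$$
|\Delta^kh|^2=h'(\Delta'\Delta)^kh\ge\sum_b(\uw_b/n)^{2k}|\Pi_bh|^2\,.
$$
Take $p=q+q_1$.
\end{proof}

\begin{lemma}\label{Le.A2}
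Let $0<\omega=o(n)$. There is a sequence $\kappa_n\to1$ such that, for every cell and every nonincreasing $F:[0,\infty)\to[0,1]$ vanishing on $[1,\infty)$,
$$
\sum_bd_b\,F(\uw_b/\omega)\le1+\kappa_n\,\frac{N\omega}{\pi n}\int_0^1F(s)\,\d s\,.
$$
\end{lemma}
\begin{proof}
The block $\{0\}$ contributes at most one. Another block, with smallest frequency $l_b$, contributes only if $\sin(\pi l_b/N)<\omega/(2n)$, and $\omega/(2n)\to0$. For such blocks $\uw_b=(1+o(1))\,2\pi nl_b/N$ uniformly. Every $l\in b$ satisfies $l<(1+1/L)l_b$, so $\uw_b\ge2\pi nl/(\kappa_nN)$ for a suitable $\kappa_n\to1$. Each frequency has multiplicity at most two, and therefore these blocks contribute at most
$$
2\sum_{l\ge1}F\Big(\frac{2\pi nl}{\kappa_nN\omega}\Big)\le\kappa_n\,\frac{N\omega}{\pi n}\int_0^1F(s)\,\d s\,.
$$
\end{proof}

\end{document}
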